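\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title{On the third-power moment of error terms of degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta_L(x)$ be the error term for the sum of the coefficients of an $L$-function of degree three. We prove an asymptotic formula for $\int_1^T\Delta_L^3(x)dx$, with the remainder $O(T^2(\log T)^{-1+\eps})$, for the cuspidal $L$-functions on $GL(3)$ over $\mathbb Q$ which satisfy the Ramanujan conjecture. The formula holds unconditionally for symmetric squares of holomorphic Hecke eigenforms of level one, and also for Dedekind zeta-functions of cubic fields. We evaluate all absolute moments of order at most $3$ as well. This order is critical: any larger one would lower Landau's exponent $1/2$.
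\end{abstract}

\section{Introduction and main results}

Write $\Delta(x)$ for the error term in the Dirichlet divisor problem. It is expected to be $O(x^{1/4+\eps})$, and the main evidence comes from its moments. Tsang [19] obtained
\begin{equation}\label{old}
\int_1^T\Delta^k(x)dx=C_kT^{1+k/4}+O(T^{1+k/4-\delta_k+\eps}),\qquad\delta_k>0,
\end{equation}
for $k=3,4$. Heath-Brown [8] showed that the normalized moments converge for $k\le9$, and Zhai [21] proved \eqref{old} in that range. The value of $\delta_4$ was raised to $1/12$ by Ivi\'c and Sargos [9], to $3/28$ by Zhai [22], and to $1/8$ by Kong (see the survey [23]). The method of [22] also applies to the circle problem and to holomorphic cusp forms. All these problems belong to $L$-functions of degree two.

Much less is known in degree three, where the expected size of the error term is $x^{1/3}$. For the error term $\Delta_3(x)$ of $\sum_{n\le x}d_3(n)$, Tong [18] evaluated the mean square. Heath-Brown [8] evaluated $\int_1^T|\Delta_3(x)|^Adx$ for $A<3$, and at $A=3$ he proved the upper bound
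\begin{equation}
\int_1^T|\Delta_3(x)|^3dx\ll T^{2+\eps}.
\end{equation}
Cao, Tanigawa and Zhai [2] extended Tong's formula to $L$-functions which satisfy a suitable second moment bound. For Maass forms on $SL_3(\mathbb Z)$ such a bound is proved in [3]. The limiting distribution for $GL(3)$ coefficients is studied by Yu [20]. We know of no asymptotic formula for a moment of order $3$ attached to a cusp form on $GL(3)$. The purpose of this paper is to prove one.

We consider a Dirichlet series $L(s)=\sum_{n\ge1}a(n)n^{-s}$ with the following properties.

\medskip
(A) The function $a(n)$ is multiplicative and $|a(n)|\le d_3(n)$.

(B) The function $(s-1)L(s)$ is entire of finite order, and
$$\xi(s):=q^{s/2}\pi^{-3s/2}\prod_{j=1}^3\Gamma\Big(\frac{s+\mu_j}2\Big)L(s)
\quad\mbox{satisfies}\quad \xi(s)=\omega\,\overline{\xi(1-\bar s)}.$$
Here $q>0$, $|\omega|=1$, $\Re\mu_j>-1$, and $\mu:=\mu_1+\mu_2+\mu_3$ is real.

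(C) For some $0<\kappa<2$ we have $\sum_{p\le x}|a(p)|/p\le\kappa\log\log x+O(1)$ for $x\geq 3$.

(D) For some $\delta>0$ we have $L(1/2+it)\ll(1+|t|)^{3/4-\delta}$.

\medskip\noindent
Let $r$ be the residue of $L(s)$ at $s=1$, and put
$$\Delta_L(x):=\sum_{n\le x}a(n)-rx,\qquad
\mathfrak S_L:=\sum_{\sqrt[3]l+\sqrt[3]m=\sqrt[3]n}\frac{\overline{a(l)a(m)a(n)}}{(lmn)^{2/3}}.$$
The series converges absolutely (see Section 5.2).

\medskip
{\bf Theorem 1.} If $L(s)$ satisfies (A)--(D), then
\begin{equation}\label{main}
\int_1^T\Delta_L^3(x)dx=\frac{\omega^3q^{1/2}\cos(\pi\mu/2)}{8\sqrt3\,\pi^3}\,\mathfrak S_LT^2+O\big(T^2(\log T)^{\kappa-2+\eps}\big).
\end{equation}

Condition (D) is known for every unitary cuspidal automorphic representation of $GL(3)$ over $\mathbb Q$. This is a theorem of Nelson [15], proved earlier by Munshi [14] for Maass forms on $SL_3(\mathbb Z)$. Theorem 1 therefore has the following consequences. The last two are unconditional.

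\medskip
{\bf Corollary 1.} Let $L(s)$ be the $L$-function of a cuspidal automorphic representation of $GL(3)$ over $\mathbb Q$ with central character of finite order. Suppose that its local roots satisfy $|\alpha_j(p)|\le1$ for all $p$. Then \eqref{main} holds with the remainder $O(T^2(\log T)^{-1+\eps})$.

\medskip
{\bf Corollary 2.} Let $f$ be a holomorphic cuspidal Hecke eigenform for $SL_2(\mathbb Z)$, and let $L(s)=L(s,\mathrm{sym}^2f)$. Then
\begin{equation}
\int_1^T\Big(\sum_{n\le x}a(n)\Big)^3dx=\frac{\mathfrak S_L}{8\sqrt3\,\pi^3}T^2+O\big(T^2(\log T)^{-\gamma+\eps}\big),
\end{equation}
where $\gamma=2-3\sqrt3/(2\pi)=1.173\ldots$.

\medskip
{\bf Corollary 3.} If $L(s)$ is the Dedekind zeta-function of a cubic field, then \eqref{main} holds with the remainder $O(T^2(\log T)^{-1+\eps})$. The main term is positive if the field is totally real, and is zero otherwise.

\medskip
As the last example shows, the constant in \eqref{main} can vanish. This does not happen for the absolute moments.

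\medskip
{\bf Theorem 2.} Suppose that $L(s)$ satisfies (A)--(D), and let $0<A\le3$. There is a constant $C_L(A)>0$ such that
\begin{equation}\label{abs}
\int_1^T|\Delta_L(x)|^Adx=(C_L(A)+o(1))T^{1+A/3}.
\end{equation}

{\bf Remark 1.} Landau's method [11], [5] gives $\Delta_L(x)\ll x^{1/2+\eps}$. As far as we know, the exponent $1/2$ has never been lowered in the case of Corollary 2, and we do not lower it here. Both theorems go as far as one can without doing so. Indeed, if $|\Delta_L(x)|=V>x^{1/3}$, then (A) gives $\Delta_L(y)=(1+o(1))\Delta_L(x)$ for $x\le y\le x+Vx^{-\eps}$. So \eqref{abs} for one $A>3$ would give the exponent $(3+A)/(3+3A)<1/2$. Any power saving in \eqref{main} would also give an exponent below $1/2$. Note that (C) excludes $\zeta^3(s)$.

\medskip
{\bf Remark 2.} The terms $n\le T^{1/2-\eps}$ of the Voronoi series can be handled by the spacing theorem of Robert and Sargos [16], which is the tool used in [22]. The difficulty is the range $T^{1/2}\le n\le T$. For each of its dyadic pieces, the product of the maximum and the mean square is as large as the main term, up to logarithms. Our main step, the Proposition in Section 4, saves $(\log T)^{2-\eps}$ in the mean square over the set where such a piece is large. Its proof borrows two ideas. From Matom\"aki and Radziwi\l\l\ [12] we take the use of Ramar\'e's identity together with an exceptional set of frequencies. From Montgomery and Vaughan [13] we take the principle that bilinear estimates leave only the contribution of the large primes.

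\medskip
{\bf Notations.} We write $e(z)=e^{2\pi iz}$, and $n\sim N$ stands for $N<n\le2N$. The letter $p$ denotes a prime, and $|\cB|$ is the Lebesgue measure of $\cB$. The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $L$, on $\eps$ and on fixed smooth functions. We may and do suppose $\delta\le1/100$ in (D). Throughout, $U$ is large and
$$\cL:=\log U,\qquad \|f\|_b:=\Big(\frac1U\int_U^{2U}|f(u)|^bdu\Big)^{1/b},\qquad\|f\|_\infty:=\sup_{[U,2U]}|f|.$$
The bounds $d_3(mn)\le d_3(m)d_3(n)$ and $\sum_{n\le x}d_3^2(n)\ll x\log^82x$ are used without comment.

\section{The spacing of the cube roots and other lemmas}

This section collects known tools. Lemma 1 is the theorem of Robert and Sargos [16] for the exponent $1/3$. Lemma 2 converts moments into spacing problems. Lemma 3 comes from Shiu's theorem [17]. Lemma 4 describes the weights of Selberg's sieve; see [10, Chapter 6]. Lemma 5 is the usual moment bound for the large values of a Dirichlet polynomial over primes, as in [12].

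\medskip
{\bf Lemma 1.} Suppose $M\ge1/2$ and $\theta>0$. The inequality
$$|n_1^{1/3}+n_2^{1/3}-n_3^{1/3}-n_4^{1/3}|\le\theta$$
has $O\big((M^2+\theta M^{11/3})M^\eps\big)$ solutions with all $n_j\sim M$.

\medskip
{\bf Lemma 2.} For finitely many real $\beta_j$ and complex $b_j$ we have
$$\Big\|\sum_jb_je(\beta_ju)\Big\|_2^2\ll\sum_{|\beta_i-\beta_j|\le1/U}|b_ib_j|.$$

\begin{proof}
Insert the weight $(\sin\pi y/\pi y)^2$ with $y=u/U-3/2$, and integrate over $\mathbb R$. Its Fourier transform in $u$ is $O(U)$ and is supported in $[-1/U,1/U]$.
\end{proof}

{\bf Lemma 3.} For $x\ge3$ and $x^{1/10}\le y\le x$ we have
$$\sum_{x-y<n\le x}|a(n)|+|r|y\ll y(\log x)^{\kappa-1}.$$

\begin{proof}
By [17] the sum is $\ll y(\log x)^{-1}\exp(\sum_{p\le x}|a(p)|/p)$, and we apply (C). Also (A) and (C) give $L(\sigma)\ll(\sigma-1)^{-\kappa}$ as $\sigma\to1^+$. Hence $\kappa\ge1$ if $r\ne0$.
\end{proof}

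{\bf Lemma 4.} Suppose $z\ge2$. There are real numbers $\lambda_d$ $(d\le z)$ with $\lambda_1=1$ and $|\lambda_d|\le d_3(d)$ such that
$$\nu(l):=\sum_{d\mid l,\ d\le z}\lambda_d\ge0\quad(l\ge1),\qquad 0\le\sum_{d\le z}\frac{\lambda_d}d\ll\frac1{\log z}.$$
In particular $\nu(l)=1$ if $l$ has no prime factor $p\le z$.

\medskip
{\bf Lemma 5.} Suppose $\exp(\cL^\eps)\le P\le U$, and let $D(t)=\sum_{p\sim P}b_pp^{it}$ with $|b_p|\le3$. Let $t_1,\dots,t_R\in[-U^3,U^3]$ be at least $1$ apart and satisfy $|D(t_j)|>P\cL^{-10}$. Then
$$R\le\exp\big(O(\cL^{1-\eps}\log\cL)\big).$$

\begin{proof}
Let $k=\lceil3\cL/\log P\rceil\ll\cL^{1-\eps}$. The Dirichlet polynomial $D^k$ has length $(2P)^k\ge U^3$. The squares of the moduli of its coefficients add up to at most $k!(9P)^k$. The discrete mean value theorem [10, Theorem 9.4] gives
$$R(P\cL^{-10})^{2k}\ll\cL(2P)^kk!(9P)^k.$$
Thus $R\ll\cL(18k\cL^{20})^k$.
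\end{proof}

\section{The dyadic pieces of the Voronoi series}

We use the variable $u=3(x/q)^{1/3}$ and put
$$G(u):=x^{-1/3}\Delta_L(x),\qquad c:=\frac{\omega q^{1/6}}{\pi\sqrt3}.$$
For an even function $\psi\in C_c^\infty(\mathbb R)$ define
\begin{equation}
G_{\psi,\Lambda}(u):=c\sum_{n\ge1}\frac{\overline{a(n)}}{n^{2/3}}\,\psi\Big(\frac{n^{1/3}}\Lambda\Big)\cos\Big(2\pi n^{1/3}u-\frac{\pi\mu}2\Big).
\end{equation}
The next lemma is a smoothed Voronoi formula; compare [5]. We include a proof because we need sums longer than $x$ and the exact power of the logarithm.

\medskip
{\bf Lemma 6.} For $U\le u\le2U$ and $U^{1/3}\le\Lambda\le U^{5/4}$ we have
$$G_{\psi,\Lambda}(u)=\psi(0)G(u)+O(\cL^{\kappa-1}U/\Lambda).$$

\begin{proof}
Let $\phi$ be smooth and supported in $[U/2,3U]$. Define $g$ by $g(x)dx=x^{-1/3}\phi(v)dv$, where $v=3(x/q)^{1/3}$, and let $g^*(s)=\int g(x)x^sdx$. By (B) and the Phragm\'en--Lindel\"of principle, $L(s)$ has polynomial growth in vertical strips. So Perron's formula and a shift of the contour give
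\begin{equation}\label{perron}
\int G(v)\phi(v)dv=L(0)g^*(0)+\frac1{2\pi i}\int_{(-1/12)}\frac{\chi(s)}s\sum_{n\ge1}\frac{\overline{a(n)}}{n^{1-s}}\,g^*(s)ds,
\end{equation}
where
$$\chi(s)=\omega\Big(\frac q{\pi^3}\Big)^{1/2-s}\prod_{j=1}^3\frac{\Gamma((1-s+\bar\mu_j)/2)}{\Gamma((s+\mu_j)/2)}.$$
For $j=0,1$ put
$$M_j^\pm(s):=3\Gamma(1-j-3s)(6\pi q^{-1/3})^{3s+j-1}e^{\pm\pi i(1-j-3s)/2}.$$
The Mellin integral for $e^{-z}$, in the limit $\arg z\to\mp\pi/2$, shows that
\begin{equation}\label{mellin}
\frac1{2\pi i}\int_{(-1/12)}M_j^\pm(s)n^sg^*(s)ds=\int g(x)(nx)^{(1-j)/3}e\big(\pm3(nx/q)^{1/3}\big)dx.
\end{equation}

Let $s=-1/12+it$ with $t\to\pm\infty$. Then $M_j^\mp(s)$ decays exponentially. Since $\mu$ is real, Stirling's formula shows that $\chi(s)/s$ and $M_0^\pm(s)$ both equal
$$q^{-s}(|t|/2\pi)^{1/2-3s}e^{3it\pm\pi i/4}$$
times an asymptotic series in $1/t$. The leading coefficients are $\omega q^{1/2}e^{\mp\pi i\mu/2}/2\pi$ and $\sqrt3\,q^{1/3}$, respectively. Moreover $M_1^\pm/M_0^\pm$ is a nonzero constant times $1/s$. Hence, for suitable constants $c_\pm$,
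$$\frac{\chi(s)}s=\sum_\pm\Big(\frac c2e^{\mp\pi i\mu/2}M_0^\pm(s)+c_\pm M_1^\pm(s)\Big)+O(|s|^{-5/4})$$
on the whole line $\Re s=-1/12$. By \eqref{perron} and \eqref{mellin} there are constants $c'_\pm$ such that
\begin{align}\label{vor}
\int G(v)\phi(v)dv&=c\sum_{n\ge1}\frac{\overline{a(n)}}{n^{2/3}}\int\phi(v)\cos\Big(2\pi n^{1/3}v-\frac{\pi\mu}2\Big)dv\\
&\quad+\sum_\pm c'_\pm\sum_{n\ge1}\frac{\overline{a(n)}}n\int\frac{\phi(v)}ve(\pm n^{1/3}v)dv+O\Big(\frac1U\int|\phi(v)|dv\Big).\nonumber
\end{align}

Now take $\phi(v)=\Lambda\hat\psi(\Lambda(v-u))\rho(v-u)$. Here $\hat\psi(v)=\int\psi(y)e(-vy)dy$, and $\rho$ is smooth, supported in $[-1,1]$ and equal to $1$ near $0$. The rapid decay of $\hat\psi$ and its derivatives gives, for real $\beta$,
$$\int\phi(v)e(\beta v)dv=e(\beta u)\psi(\beta/\Lambda)+O\big(U^{-10}(1+|\beta|)^{-2}\big).$$
So the first sum in \eqref{vor} is $G_{\psi,\Lambda}(u)+O(U^{-10})$. The integral in the second sum is $O(U^{-1}(1+n^{1/3}/\Lambda)^{-2})$ by partial integration. The second line of \eqref{vor} is therefore $O(\cL^3/U)$.

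Finally, Lemma 3 gives $G(u)\ll U^2\cL^{\kappa-1}$ and
$$G(v)-G(u)\ll\cL^{\kappa-1}\big(U|v-u|+U^{-1/2}\big)\qquad(|v-u|\le1).$$
Hence the left side of \eqref{vor} is $\psi(0)G(u)+O(\cL^{\kappa-1}(U/\Lambda+U^{-1/2}))$. The lemma follows because $U/\Lambda\ge U^{-1/4}$.
\end{proof}

From now on $\psi$ is a fixed even smooth function, supported in $[-2,2]$, with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. Let $w(y)=\psi(y)-\psi(2y)$. The letters $\Lambda$ and $Y$ run over $1,2,4,\dots$, and we write
$$F_\Lambda:=G_{w,\Lambda},\qquad G_Y:=G_{\psi,Y}=\sum_{\Lambda\le Y}F_\Lambda.$$

{\bf Lemma 7.} We have
\begin{align}
\|F_\Lambda\|_2^2&\ll(\Lambda^{-1}+\Lambda/U)\log^82\Lambda,\label{l2}\\
\|F_\Lambda\|_4^4&\ll(\Lambda^{-2}+\Lambda^3/U)\Lambda^\eps,\label{l4}\\
\|F_\Lambda\|_3&\ll\Lambda^{-1/30}&&(\Lambda\le U^{9/20}),\label{l3}\\
\|F_\Lambda\|_\infty&\ll\cL^{\kappa-1}U/\Lambda&&(U^{1/3}\le\Lambda\le U^{5/4}).\label{sup}
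\end{align}

\begin{proof}
The sum $F_\Lambda$ runs over $\Lambda^3/8<n<8\Lambda^3$. For each such $n$ there are $O(1+\Lambda^2/U)$ integers $m$ with $|m^{1/3}-n^{1/3}|\le1/U$. So Lemma 2 gives \eqref{l2}. For \eqref{l4}, split the cosine into exponentials and the range of $n$ into dyadic intervals. Apply Lemma 2 to the square of each resulting sum, and then Lemma 1 with $\theta=1/U$. If $\Lambda\le U^{9/20}$, it follows that
$$\|F_\Lambda\|_3^3\le\|F_\Lambda\|_2\|F_\Lambda\|_4^2\ll\Lambda^\eps(\Lambda^{-3/2}+\Lambda U^{-1/2})\ll\Lambda^{-1/9+\eps},$$
which gives \eqref{l3}. Finally \eqref{sup} is Lemma 6 for the function $w$, since $w(0)=0$.
\end{proof}

\section{The mean square over a small set}

For $\Lambda\ge U^{1/2}$, the bound \eqref{l2} reads $\int_U^{2U}|F_\Lambda|^2du\ll\Lambda\cL^8$. We now replace $\cL^8$ by a negative power of $\cL$, provided that the integral is taken over a set which is not too large.

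\medskip
{\bf Proposition.} Suppose $U^{9/20}<\Lambda\le U^{5/4}$, and put $Z=U/\Lambda$. If $\cB\subset[U,2U]$ is measurable and $|\cB|\le U^{1+\delta}Z^{-2}$, then
$$\int_{\cB}|F_\Lambda(u)|^2du\ll\Lambda\cL^{-2+\eps}.$$

The proof occupies the rest of this section, in which $\eps$ is small and fixed. Put
$$N=\Lambda^3,\qquad\Theta=N\Lambda^{-1/2}=N^{1/2}\Lambda,\qquad W(y)=y^{-2/3}w(y^{1/3})\quad(y>0).$$
The function $W$ is supported in $[1/8,8]$. The conjugate of $F_\Lambda(u)$ is a linear combination, with fixed coefficients, of the two sums $N^{-2/3}\sum_na(n)W(n/N)e(\pm n^{1/3}u)$. Since $N^{-4/3}\Theta^2=\Lambda$, by duality it is enough to prove
\begin{equation}\label{goal}
\sum_na(n)h(n)\ll\Theta\cL^{-1+2\eps}
\end{equation}
for every function of the form
$$h(y)=W(y/N)\int_{\cB}g(u)e(\pm uy^{1/3})du,\qquad\int_{\cB}|g(u)|^2du=1.$$

Write $\tilde h(t)=\int_0^\infty h(y)y^{-it}dy/y$. Plancherel's theorem, in the variables $\log y$ and $y^{1/3}$, gives
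\begin{equation}\label{planch}
\frac1{2\pi}\int|\tilde h(t)|^2dt=\int_0^\infty|h(y)|^2\frac{dy}y\ll\Lambda^{-1}.
\end{equation}
We also have $\int_{\cB}|g|du\le|\cB|^{1/2}$ and
$$\tilde h(t)=N^{-it}\int_{\cB}g(u)\int W(e^v)\exp\big(\pm2\pi iu\Lambda e^{v/3}-itv\big)dv\,du.$$
The second derivative test and partial integration therefore give
\begin{equation}\label{flat}
\tilde h(t)\ll\begin{cases}|\cB|^{1/2}(U\Lambda)^{-1/2}&\mbox{if }U\Lambda/2\le|t|\le10U\Lambda,\\
U^{1/2}(U\Lambda+|t|)^{-2}&\mbox{otherwise.}\end{cases}
\end{equation}

\subsection{The exceptional frequencies}

Let $P_1=\exp(\cL^\eps)$ and $P_2=U^{1/20}$. Let $\mathcal P$ be the set of primes in $(P_1,P_2]$. For $P=2^jP_1<P_2$ with $j\ge0$, put
$$D_P(t):=\sum_{p\sim P,\ p\in\mathcal P}a(p)p^{it}.$$
Let $\cE$ be the set of $t\in[-U^3,U^3]$ such that $|D_P(t)|>P\cL^{-10}$ for some $P$. Let $\cE^+$ be the set of points within distance $\cL$ of $\cE$. By Lemma 5 we have $|\cE^+|\ll U^{\delta/8}$.

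Fix a Schwartz function $\varphi\ge0$ with $\int\varphi(t)dt=1$ and $\int\varphi(t)e^{itv}dt=0$ for $|v|\ge1$. Let $\eta$ be the convolution of $\varphi$ with the indicator function of $\cE^+$. Then
\begin{equation}\label{eta}
0\le\eta\le1,\qquad\int\eta(t)dt\ll U^{\delta/8},\qquad1-\eta(t)\ll\cL^{-10}\quad(t\in\cE).
\end{equation}
We write $h=h_1+h_2$, where $\tilde h_1=(1-\eta)\tilde h$ and $\tilde h_2=\eta\tilde h$. Explicitly,
\begin{equation}\label{h2}
h_2(y)=\int_{-1}^1h(ye^{-v})\check\eta(v)dv,\qquad\check\eta(v)=\frac1{2\pi}\int\eta(t)e^{itv}dt\ll U^{\delta/8}.
\end{equation}
So $h_1$ and $h_2$ are smooth and supported in $[N/22,22N]$. Also \eqref{planch} holds with $h_1$ in place of $h$.

We first dispose of $h_2$. Fix $W_1\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/22,22]$. Then
$$\sum_na(n)h_2(n)=\frac1{2\pi}\int\eta(t)\tilde h(t)S(t)dt,\qquad S(t):=\sum_na(n)W_1(n/N)n^{it}.$$
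Trivially $S(t)\ll N\cL^2$. If $|t|\asymp U\Lambda$, we express $S(t)$ as a Mellin integral of $L(s-it)$ and move the contour to $\Re s=1/2$. The residue is $O(N|t|^{-10})$, and (D) gives
$$S(t)\ll N^{1/2}(U\Lambda)^{3/4-\delta}\le NZ^{3/4}U^{-\delta}.$$
Now $|\cB|\le\min(U,U^{1+\delta}Z^{-2})\le U^{1+\delta}Z^{-3/2}$. Using \eqref{flat} and \eqref{eta} we get
\begin{equation}\label{part0}
\sum_na(n)h_2(n)\ll U^{\delta/8}\big(\Theta U^{-\delta/2}+U^{1/2}(U\Lambda)^{-2}N\cL^2\big)\ll\Theta U^{-\delta/4}.
\end{equation}

\subsection{From sums to integrals}

{\bf Lemma 8.} For integers $1\le k,l\le U^{1/10}$ we have
$$\sum_{m\ge1}h_1(km)\overline{h_1(lm)}=\int_0^\infty h_1(ky)\overline{h_1(ly)}dy+O(\Lambda^2U^{-1/5}).$$

\begin{proof}
The sum and the integral vanish unless $k\asymp l$. Let $M=N/k$. By \eqref{h2} and the definition of $h$, the product $h_1(ky)\overline{h_1(ly)}$ is an integral of functions
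$$V(y/M)\,e\big(X(y/M)^{1/3}\big)$$
against a complex measure of total variation $O(U^{\delta/4}|\cB|)$. Here $X$ is real with $X\ll U\Lambda$, and $V$ is supported in $[1/22,22]$ with $V^{(i)}\ll_i1$. For one such function, Poisson's formula shows that the sum and the integral differ by
\begin{equation}\label{poisson}
M\sum_{j\ne0}\int V(z)e(Xz^{1/3}-jMz)dz.
\end{equation}

If $|j|M>6|X|$, the integral in \eqref{poisson} is $O((|j|M)^{-2})$ by partial integration. In total these terms contribute $O(U^{\delta/4}|\cB|/M)$. This is $O(1)$, since $M\ge U^{27/20-1/10}$.

There are $O(|X|/M)$ remaining terms, and for each the integral is $O(|X|^{-1/2})$ by the second derivative test. Such terms exist only if $M\le6|X|$. This forces $\Lambda^2\ll U^{11/10}$, that is, $Z\gg U^{9/20}$. Their total contribution is therefore
$$\ll U^{\delta/4}|\cB|(U\Lambda)^{1/2}\le U^{5\delta/4}\Lambda^2Z^{-1/2}\ll\Lambda^2U^{1/80-9/40}\le\Lambda^2U^{-1/5}.\qedhere$$
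\end{proof}

Taking $k=l=1$ and using \eqref{planch}, we get $\sum_n|h_1(n)|^2\ll\Lambda^2$. Hence for any numbers $b(n)$,
\begin{equation}\label{cs}
\sum_nb(n)h_1(n)\ll\Theta\Big(\frac1N\sum_{n\le22N}|b(n)|^2\Big)^{1/2}.
\end{equation}

\subsection{The integers with a prime factor in $\mathcal P$}

Let $\varpi(n)$ be the number of distinct primes of $\mathcal P$ dividing $n$. Put
$$b(n):=\sum_{pm=n,\ p\in\mathcal P}\frac{a(p)a(m)}{1+\varpi(m)}.$$
Then $|b(n)|\le3d_3(n)$, and $b(n)=0$ if $\varpi(n)=0$. If $\varpi(n)\ge1$, then $b(n)=a(n)$ unless $p^2\mid n$ for some $p\in\mathcal P$. The sum of $d_3^2(n)$ over the latter integers $n\le22N$ is $O(N\cL^8/P_1)$. So \eqref{cs} gives
\begin{equation}\label{ram}
\sum_{\varpi(n)\ge1}a(n)h_1(n)=\sum_P\sum_{m\le22N/P}\frac{a(m)}{1+\varpi(m)}\Phi_P(m)+O(\Theta\cL^4P_1^{-1/2}),
\end{equation}
where
$$\Phi_P(y):=\sum_{p\sim P,\ p\in\mathcal P}a(p)h_1(py).$$
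This function is supported on $y\asymp N/P$, and $\tilde\Phi_P=D_P(1-\eta)\tilde h$. By Lemma 8 and Plancherel's theorem,
$$\sum_m|\Phi_P(m)|^2\ll\frac NP\int\big|D_P(t)(1-\eta(t))\tilde h(t)\big|^2dt+P^2\Lambda^2U^{-1/5}.$$
For $|t|\le U^3$ we have $D_P(t)(1-\eta(t))\ll P\cL^{-10}$, by \eqref{eta} on $\cE$ and by definition outside $\cE$. By \eqref{flat}, the range $|t|>U^3$ contributes $O(P^2U^{-8})$ to the integral. Using \eqref{planch} and $P\le U^{1/20}$ we obtain
$$\sum_m|\Phi_P(m)|^2\ll P\Lambda^2\cL^{-20}.$$
By Cauchy's inequality, each $P$ contributes to \eqref{ram} at most
$$O\big((N\cL^8/P)^{1/2}(P\Lambda^2\cL^{-20})^{1/2}\big)=O(\Theta\cL^{-6}).$$
There are $O(\cL)$ values of $P$, and so
\begin{equation}\label{part1}
\sum_{\varpi(n)\ge1}a(n)h_1(n)\ll\Theta\cL^{-5}.
\end{equation}

\subsection{The remaining integers}

An integer $n$ with $\varpi(n)=0$ factors uniquely as $n=kl$, where all prime factors of $k$ are at most $P_1$ and all prime factors of $l$ exceed $P_2$. We mark sums over such $k$ or $l$ by a dash.

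By Rankin's device with $\sigma=1/\log P_1$,
$$\sideset{}{'}\sum_{k>P_2}\frac{d_3^2(k)}k\le P_2^{-\sigma}\prod_{p\le P_1}\big(1+O(p^{\sigma-1})\big)\ll\cL^{O(1)}\exp(-\cL^\eps/20).$$
Hence the sum of $d_3^2(n)$ over the integers $n=kl\le22N$ with $k>P_2$ is $O(N\cL^{-10})$. By \eqref{cs} these integers contribute $O(\Theta\cL^{-5})$.

Now fix $k\le P_2$. Since $l\le22N$ has $O(1)$ prime factors, we have $a(l)\ll1$. Let $\nu$ be as in Lemma 4 with $z=P_2$. Then
$$\Big|\sideset{}{'}\sum_la(l)h_1(kl)\Big|^2\ll\sum_{l\le22N/k}\nu(l)\ \sum_{l\ge1}\nu(l)|h_1(kl)|^2.$$
The first sum on the right is $\ll N/(k\cL)+P_2\cL^2\ll N/(k\cL)$. For the second we use Lemma 8, which applies since $kd\le U^{1/10}$ for $d\le P_2$. It gives
\begin{align*}
\sum_{d\le P_2}\lambda_d\sum_m|h_1(kdm)|^2
&=\frac1k\sum_{d\le P_2}\frac{\lambda_d}d\int_0^\infty|h_1(y)|^2dy+O(P_2\cL^2\Lambda^2U^{-1/5})\\
&\ll\frac{\Lambda^2}{k\cL}.
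\end{align*}
Thus $\sum'_la(l)h_1(kl)\ll\Theta/(k\cL)$. By (A) and (C) we have $\sum'_k|a(k)|/k\ll(\log P_1)^\kappa\le\cL^{2\eps}$. Since $a(kl)=a(k)a(l)$, it follows that
\begin{equation}\label{part2}
\sum_{\varpi(n)=0}a(n)h_1(n)\ll\Theta\cL^{-1+2\eps}.
\end{equation}
The estimates \eqref{part0}, \eqref{part1} and \eqref{part2} give \eqref{goal}, and the Proposition is proved.

\section{Proof of Theorem 1}

Let $U=3(T/q)^{1/3}$, so that $T\le x\le8T$ corresponds to $U\le u\le2U$. For $Y\le U^{9/20}$ write
\begin{equation}\label{dec}
G=G_Y+R_1+R_2,\qquad R_2:=\sum_{U^{9/20}<\Lambda\le U^{5/4}}F_\Lambda.
\end{equation}
By Lemma 6 we have $G=\sum_{\Lambda\le U^{5/4}}F_\Lambda+O(U^{-1/5})$ on $[U,2U]$. So \eqref{l3} gives
\begin{equation}\label{r1}
\|R_1\|_3\ll Y^{-1/30},\qquad\|G_Y\|_3\ll1.
\end{equation}

\subsection{Estimation of $R_2$}

The triangle inequality in $L^3$ would lose too many logarithms. We use instead the fact that different pieces have different heights.

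\medskip
{\bf Lemma 9.} Suppose $H,B,Z_0>0$ and $Z_j=2^jZ_0$. Let $f_1,\dots,f_J$ satisfy $\|f_j\|_\infty\le HZ_j$ and $\|f_j\|_2^2\le B/Z_j$. Then
$$\Big\|\sum_jf_j\Big\|_3^3\ll HBJ,\qquad\Big\|\sum_jf_j\Big\|_{8/3}\ll(HB)^{1/3}.$$

\begin{proof}
Pointwise we have
$$\Big|\sum_jf_j\Big|^3\le6\sum_{i\le j\le k}|f_if_jf_k|\le12H\sum_{j\le k}Z_j|f_jf_k|.$$
By Cauchy's inequality the mean value of the right side is at most $12HB\sum_{j\le k}(Z_j/Z_k)^{1/2}\ll HBJ$. Next,
$$\|f_j\|_{8/3}\le\min\big(\|f_j\|_\infty,\|f_j\|_\infty^{1/4}\|f_j\|_2^{3/4}\big)\le\min\big(HZ_j,H^{1/4}B^{3/8}Z_j^{-1/8}\big).$$
Both terms equal $(HB)^{1/3}$ when $Z_j=H^{-2/3}B^{1/3}$. Summing two geometric series gives the second bound.
\end{proof}

{\bf Lemma 10.} We have
$$\|R_2\|_3^3\ll\cL^{\kappa-2+\eps},\qquad\|R_2\|_{8/3}^2\ll\cL^{2\kappa/3-2+\eps}.$$

\begin{proof}
Let $U^{9/20}<\Lambda\le U^{5/4}$ and $Z=U/\Lambda$. If $Z<1$, put $\cB_\Lambda=[U,2U]$. If $Z\ge1$, put
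$$\cB_\Lambda=\{u\in[U,2U]:|F_\Lambda(u)|>Z^{3/4}U^{-\delta/4}\}.$$
In the second case $Z^{3/4}\le U^{33/80}\le\Lambda$, so \eqref{l2} gives $\|F_\Lambda\|_2^2\ll Z^{-3/4}\cL^8$. Consequently
$$|\cB_\Lambda|\ll U^{1+\delta/2}Z^{-9/4}\cL^8,\qquad\frac1U\int_{[U,2U]\setminus\cB_\Lambda}|F_\Lambda|^3du\ll U^{-\delta/4}\cL^8.$$
In both cases $|\cB_\Lambda|\le U^{1+\delta}Z^{-2}$ for large $U$.

Let $f_\Lambda$ be equal to $F_\Lambda$ on $\cB_\Lambda$ and to $0$ elsewhere. We have just shown that
$$\Big\|R_2-\sum_\Lambda f_\Lambda\Big\|_3\ll U^{-\delta/13}.$$
By \eqref{sup} and the Proposition,
$$\|f_\Lambda\|_\infty\ll\cL^{\kappa-1}Z,\qquad\|f_\Lambda\|_2^2\ll\cL^{-2+\eps}/Z.$$
The result follows from Lemma 9 with $H\asymp\cL^{\kappa-1}$, $B\asymp\cL^{-2+\eps}$ and $J\ll\cL$.
\end{proof}

\subsection{Evaluation of the main term}

Choose $Y$ with $\cL^{100}<Y\le2\cL^{100}$. For a function $f$ of $u$, write
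$$\langle f\rangle:=\int_T^{8T}f(u)\,x\,dx\Big/\int_T^{8T}x\,dx=\int_U^{2U}f(u)u^5du\Big/\int_U^{2U}u^5du.$$
For real $\beta\ne0$, partial integration gives
\begin{equation}\label{osc}
\langle e(\beta u)\rangle\ll(U|\beta|)^{-1}.
\end{equation}

Expand $G_Y^3$ into exponentials $e(\beta u)$, where $\beta=\pm l^{1/3}\pm m^{1/3}\pm n^{1/3}$ and $l,m,n\le8Y^3$. Each $\beta$ is an algebraic integer of degree at most $27$, and its conjugates have modulus at most $6Y$. So either $\beta=0$ or $|\beta|\ge(6Y)^{-26}$. By \eqref{osc}, the terms with $\beta\ne0$ contribute $O(U^{-1+\eps})$ to $\langle G_Y^3\rangle$. The terms with $\beta=0$ contribute
$$\frac34c^3\cos\frac{\pi\mu}2\sum_{\sqrt[3]l+\sqrt[3]m=\sqrt[3]n}\frac{\overline{a(l)a(m)a(n)}}{(lmn)^{2/3}}\,\psi\Big(\frac{l^{1/3}}Y\Big)\psi\Big(\frac{m^{1/3}}Y\Big)\psi\Big(\frac{n^{1/3}}Y\Big).$$

By Besicovitch's theorem, the cube roots of the cube-free integers are linearly independent over $\mathbb Q$. So the solutions of $\sqrt[3]l+\sqrt[3]m=\sqrt[3]n$ are
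$$l=di^3,\qquad m=dj^3,\qquad n=d(i+j)^3,$$
with positive integers $d,i,j$ and $d$ cube-free. Summing over them we find
$$\sum\frac{|a(l)a(m)a(n)|}{(lmn)^{2/3}}\,n^{1/3}\ll\sum_d\sum_{i\le j}d^{-5/3+\eps}i^{-2}j^{-3+\eps}\ll1.$$
Hence $\mathfrak S_L$ converges absolutely, and its terms with $n>Y^3$ have absolute sum $O(1/Y)$. We conclude that
\begin{equation}\label{low}
\langle G_Y^3\rangle=\frac34c^3\cos(\pi\mu/2)\,\mathfrak S_L+O(\cL^{-100}).
\end{equation}

\subsection{Completion of the proof}

By \eqref{r1} we have $\|R_1\|_3\ll\cL^{-3}$. By Lemma 10 and $\kappa<2$ we have $\|R_2\|_3\ll1$. So \eqref{dec} and H\"older's inequality give
\begin{equation}\label{expand}
\langle G^3\rangle=\langle G_Y^3\rangle+3\langle G_Y^2R_2\rangle+O\big(\|G_Y\|_4\|R_2\|_{8/3}^2+\|R_2\|_3^3+\cL^{-3}\big).
\end{equation}
From \eqref{l4} we get $\|G_Y\|_4\ll1$. By Lemma 10 the error term in \eqref{expand} is therefore $O(\cL^{\kappa-2+\eps})$.

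Every frequency of $G_Y^2$ is $O(Y)$, while the frequencies $\pm n^{1/3}$ of $R_2$ have modulus $\gg U^{9/20}$. Hence \eqref{osc} gives
$$\langle G_Y^2R_2\rangle\ll\frac{Y^3}U\sum_{n\le8U^4}\frac{d_3(n)}n\ll U^{-1+\eps}.$$
Since $\Delta_L^3(x)=xG^3(u)$, it follows from \eqref{low} and \eqref{expand} that
$$\int_T^{8T}\Delta_L^3(x)dx=\frac34c^3\cos(\pi\mu/2)\,\mathfrak S_L\int_T^{8T}x\,dx+O\big(T^2(\log T)^{\kappa-2+\eps}\big).$$
We replace $T$ by $T/8,T/8^2,\dots$ and add. As $3c^3/8=\omega^3q^{1/2}/(8\sqrt3\,\pi^3)$, this proves Theorem 1.

\section{Proofs of Theorem 2 and the corollaries}

\subsection{Proof of Theorem 2}

Fix $Y$ and let $T\to\infty$. By \eqref{dec}, \eqref{r1} and Lemma 10,
\begin{equation}\label{b3}
\limsup_{U\to\infty}\|G-G_Y\|_3\ll Y^{-1/30},\qquad\|G\|_3+\|G_Y\|_3\ll1.
\end{equation}
Since $G_Y$ is a trigonometric polynomial, $|G_Y|^A$ is uniformly almost periodic. So it has a mean value $m_Y(A)$, and partial integration gives
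$$\int_T^{8T}|G_Y(u)|^Ax^{A/3}dx=(m_Y(A)+o(1))\int_T^{8T}x^{A/3}dx.$$
For $0<A\le3$, H\"older's inequality and \eqref{b3} give
$$\big\||G|^A-|G_Y|^A\big\|_1\ll\|G-G_Y\|_3^{\min(1,A)}.$$
Therefore the upper and lower limits of
$$\int_T^{8T}|\Delta_L(x)|^Adx\Big/\int_T^{8T}x^{A/3}dx$$
are both $m_Y(A)+O(Y^{-\min(1,A)/30})$. As $Y$ can be taken arbitrarily large, this ratio has a finite limit $m(A)$. Summing over the intervals $[T/8^{j+1},T/8^j]$ gives \eqref{abs} with $C_L(A)=m(A)/(1+A/3)$.

It remains to see that $m(A)>0$. We have
$$m(2)=\lim_{Y\to\infty}m_Y(2)=\frac{|c|^2}2\sum_{n\ge1}\frac{|a(n)|^2}{n^{4/3}}>0.$$
H\"older's inequality gives $m(A)\ge m(2)^{A/2}$ for $A\ge2$, and $m(2)^{3-A}\le m(A)m(3)^{2-A}$ for $A<2$. This proves Theorem 2.

\subsection{Proofs of the corollaries}

In Corollary 1, (A) follows from the hypothesis on the local roots. Condition (B) is the standard functional equation [10, Section 5.12], with $r=0$. The number $\mu$ is real because the central character has finite order. The Rankin--Selberg $L$-function of the representation and its dual has a simple pole at $s=1$, so that
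$$\sum_{p\le x}\frac{|a(p)|^2}p\le\log\log x+O(1).$$
By Cauchy's inequality (C) holds with $\kappa=1$. Condition (D) is the theorem of Nelson [15] quoted in Section 1.

In Corollary 2, $L(s,\mathrm{sym}^2f)$ is a cuspidal $L$-function on $GL(3)$ by Gelbart and Jacquet [6], and its local roots have modulus $1$ by Deligne [4]. So (A), (B) and (D) hold as above. If $f$ has weight $k$, then $q=\omega=1$ and $(\mu_1,\mu_2,\mu_3)=(1,k-1,k)$. Since $k$ is even, $\cos(\pi\mu/2)=1$. We have $a(p)=1+2\cos2\theta_p$, where the angles $\theta_p$ follow the Sato--Tate law [1]. Hence (C) holds for every $\kappa<2$ greater than
$$\frac2\pi\int_0^\pi|1+2\cos2\theta|\sin^2\theta\,d\theta=\frac{3\sqrt3}{2\pi}.$$

In Corollary 3, (A) and (B) are classical. Here $\omega=1$, $q$ is the absolute value of the discriminant, and $\mu$ is $0$ for a totally real field and $1$ otherwise. The prime ideal theorem gives (C) with $\kappa=1$. The bound $L(1/2+it)\ll(1+|t|)^{1/2+\eps}$ of Heath-Brown [7] gives (D). All terms of $\mathfrak S_L$ are nonnegative. The term $l=m=1$, $n=8$ is positive, since the ideal $(2)$ has norm $8$. So $\mathfrak S_L>0$.

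\begin{thebibliography}{99}

\bibitem{1} T. Barnet-Lamb, D. Geraghty, M. Harris and R. Taylor, A family of Calabi--Yau varieties and potential automorphy II, Publ. Res. Inst. Math. Sci. {\bf 47} (2011), 29--98.

\bibitem{2} X. Cao, Y. Tanigawa and W. Zhai, Tong-type identity and the mean square of error terms for an extended Selberg class, Sci. China Math. {\bf 59} (2016), 2103--2144.

\bibitem{3} A. Dasgupta, W. H. Leung and M. P. Young, The second moment of the $GL_3$ standard $L$-function on the critical line, preprint, 2024.

\bibitem{4} P. Deligne, La conjecture de Weil I, Publ. Math. IH\'ES {\bf 43} (1974), 273--307.

\bibitem{5} J. B. Friedlander and H. Iwaniec, Summation formulae for coefficients of $L$-functions, Canad. J. Math. {\bf 57} (2005), 494--505.

\bibitem{6} S. Gelbart and H. Jacquet, A relation between automorphic representations of $GL(2)$ and $GL(3)$, Ann. Sci. \'Ecole Norm. Sup. {\bf 11} (1978), 471--542.

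\bibitem{7} D. R. Heath-Brown, The growth rate of the Dedekind zeta-function on the critical line, Acta Arith. {\bf 49} (1988), 323--339.

\bibitem{8} D. R. Heath-Brown, The distribution and moments of the error term in the Dirichlet divisor problem, Acta Arith. {\bf 60} (1992), 389--415.

\bibitem{9} A. Ivi\'c and P. Sargos, On the higher moments of the error term in the divisor problem, Illinois J. Math. {\bf 51} (2007), 353--377.

\bibitem{10} H. Iwaniec and E. Kowalski, Analytic Number Theory, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{11} E. Landau, \"Uber die Anzahl der Gitterpunkte in gewissen Bereichen II, Nachr. Ges. Wiss. G\"ottingen (1915), 209--243.

\bibitem{12} K. Matom\"aki and M. Radziwi\l\l, Multiplicative functions in short intervals, Ann. of Math. {\bf 183} (2016), 1015--1056.

\bibitem{13} H. L. Montgomery and R. C. Vaughan, Exponential sums with multiplicative coefficients, Invent. Math. {\bf 43} (1977), 69--82.

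\bibitem{14} R. Munshi, The circle method and bounds for $L$-functions III: $t$-aspect subconvexity for $GL(3)$ $L$-functions, J. Amer. Math. Soc. {\bf 28} (2015), 913--938.

\bibitem{15} P. D. Nelson, Bounds for standard $L$-functions, arXiv:2109.15230.

\bibitem{16} O. Robert and P. Sargos, Three-dimensional exponential sums with monomials, J. Reine Angew. Math. {\bf 591} (2006), 1--20.

\bibitem{17} P. Shiu, A Brun--Titchmarsh theorem for multiplicative functions, J. Reine Angew. Math. {\bf 313} (1980), 161--170.

\bibitem{18} K. C. Tong, On divisor problems III, Acta Math. Sinica {\bf 6} (1956), 515--541.

\bibitem{19} K.-M. Tsang, Higher-power moments of $\Delta(x)$, $E(t)$ and $P(x)$, Proc. London Math. Soc. (3) {\bf 65} (1992), 65--84.

\bibitem{20} Z. Yu, Limiting distribution and rate of convergence for $GL(3)$ Fourier coefficients, arXiv:2605.20707.

\bibitem{21} W. Zhai, On higher-power moments of $\Delta(x)$ (II), Acta Arith. {\bf 114} (2004), 35--54.

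\bibitem{22} W. Zhai, On higher-power moments of $\Delta(x)$ (III), Acta Arith. {\bf 118} (2005), 263--281.

\bibitem{23} W. Zhai, A survey on moments of a class of error terms, Adv. Math. (China) {\bf 55} (2026), 481--504; arXiv:2607.17249.

\end{thebibliography}
\end{document}
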